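# The exact range of analyticity of the Bruno ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martín-Vega and Panazzolo state that, under Bruno's ω-condition, the Bruno ideal $B$ of an analytic logarithmic vector field is analytic and the field is analytically normalizable modulo $B$. We show that this fails for a quadratic field on $\mathbb C^4$, and we replace it by a sharp theorem. Let $\mathfrak f$ be the ideal expressing the vanishing of the Floquet exponents. Under a weaker arithmetic condition, both conclusions hold for every ideal $B+\mathfrak f^k$. When there are small divisors, this is optimal for every convergent normal form. We deduce exactly for which spectra the original statement is true. We also prove the convergence theorem for arbitrary, non-logarithmic vector fields.

## 1. Results

### 1.1 Setting

An ideal $I$ of formal power series is *analytic* if it is generated by convergent series. A formal series *converges modulo $I$* if it is congruent modulo $I$ to a convergent one. The maximal ideal is $\mathfrak m$. For a matrix $M$ of series, $(M)$ is the ideal generated by its entries. If $M$ is square, $\mathfrak f(M)$ is the ideal generated by the non-leading coefficients of $\det(t-M)$.

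For $\lambda\in\mathbb C^n$ and a finite set $\Delta\subset\mathbb C$, let $\omega(N)$ be the minimum of $1$ and the nonzero numbers $|\langle m,\lambda\rangle+\nu|$, where $m\in\mathbb N^n$, $|m|\le N$, $\nu\in\Delta$. The *Bruno condition* for $(\lambda,\Delta)$ is
$$\sum_j2^{-j}\log\big(1/\omega(2^j)\big)<\infty .$$
For $\Delta=\{-\lambda_1,\dots,-\lambda_n\}$ this is the usual condition $(\omega)$. For $\Delta=\{0\}$ we call it $(\omega_0)$. Condition $(\omega_0)$ is strictly weaker: $(1,-\sqrt2,i,i+\beta)$ satisfies it for all real $\beta$, but violates $(\omega)$ for Baire-generic $\beta$. We say that $\lambda$ *has small divisors* if $0$ is an accumulation point of $\{\langle m,\lambda\rangle:m\in\mathbb N^n\}$.

An analytic *logarithmic* field is
$$X=\sum_i(\lambda_i+g_i(x))\,x_i\partial_{x_i},\qquad g\ \text{convergent},\quad g(0)=0 .$$
We assume $\lambda\ne0$, say $\lambda_1\neq0$. Put $S=\sum\lambda_iy_i\partial_{y_i}$. For a vector $f$ of series put $f_\theta=(y_j\,\partial f_i/\partial y_j)_{i,j}$, so that $f_\theta\lambda=Sf$.

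The substitution $x=\Phi(y)=ye^{\hat u(y)}$ (componentwise) turns $X$ into $\sum(\lambda_i+h_i)y_i\partial_{y_i}$ exactly when
$$\lambda+g(ye^{\hat u})=(\mathrm{Id}+\hat u_\theta)(\lambda+h).\tag{1}$$
By induction on the degree, (1) has a unique formal solution in which $Sh=0$ and $\hat u$ contains no monomial killed by $S$. We call $h$ *the normal form* of $X$, and set
$$B=(\lambda_ih_j-\lambda_jh_i)_{i,j},\qquad \mathfrak f=\mathfrak f(h_\theta).$$
Along an orbit in the zero set of $B$, the matrix $h_\theta$ is constant, and it is the matrix of the variational equation in logarithmic coordinates. Thus $\mathfrak f$ expresses the vanishing of the Floquet exponents.

For an ideal $I\subset\mathbb C[[y]]$ put $I^X=\{f\in\mathbb C[[x]]:f\circ\Phi\in I\}$. The Bruno ideal of [MP] is $B(X)=B^X$. If $B\subset I\subset\mathfrak m$ and $S(I)\subset I$, we say that $X$ is *normalizable on $I$* when $I$ is analytic and $\hat u$ converges modulo $I$.

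**Lemma 1.** If $X$ is normalizable on $I$, then $I^X$ is analytic. Moreover, an analytic change of coordinates carries $I^X$ to $I$, and carries $X$ to a logarithmic field whose coefficients are congruent modulo $I$ to those of $(1+f)S$, where $Sf=0$ and $f(0)=0$.

*Proof.* Take $u\equiv\hat u$ convergent and put $\Psi=ye^u$. Then $\Psi\equiv\Phi$, so $I^X=\{b:b\circ\Psi\in I\}$ is analytic. With $f=h_1/\lambda_1$ we have $h\equiv f\lambda$. Since $Su\equiv S\hat u$, equation (1) gives
$$\lambda+g\circ\Psi\equiv(1+f)(\lambda+Su)=(\mathrm{Id}+u_\theta)(1+f)\lambda.\qquad\square$$

For $I=B$, this is the conclusion of the Main Theorem of [MP].

### 1.2 Previous results

- Bruno [B1] proved convergence under $(\omega)$ when the normal form is a multiple of $S$. Here this is the case $B=0$.
- Stolovitch [St] proved analytic linearization modulo the ideal of all resonant monomials, under $(\omega)$ and for positive resonances.
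- Bruno [B2, B3] introduced formal sets $\mathcal A\supset\mathcal B$. He asserted that $\mathcal A$ is analytic for commensurable eigenvalues, and that $\mathcal B$ is analytic for imaginary eigenvalues satisfying $(\omega)$. The authors of [MP] report that they could locate no complete proofs. As I recall the definitions in [B3, Ch. III, §3], $\mathcal A$ is the collinearity locus and $\mathcal B$ is the part of it where a Jacobian matrix is nilpotent. The idea of a nilpotency condition is therefore Bruno's.
- The strongest statement about ideals that I know is the Main Theorem of Martín-Vega and Panazzolo [MP]. It says that, for logarithmic $X$ satisfying $(\omega)$, the ideal $B(X)$ is analytic and $X$ is analytically conjugate to a normal form modulo this ideal.

### 1.3 What is new

The Main Theorem of [MP] is false as stated (§2). The following results replace it.

**Theorem A (convergence).** Let $X$ be an analytic logarithmic field.

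1. If $\lambda$ satisfies $(\omega_0)$, then $X$ is normalizable on $B+\mathfrak f^k$ for every $k\ge1$. In particular, it is normalizable on $B$ if $\mathfrak f\subset\sqrt B$.
2. If $\lambda$ has no small divisors, then $X$ is normalizable on $B$.

**Theorem B (optimality).** Suppose $\lambda$ has small divisors. Let $h$ be any convergent normal form, and let $I\supset B$ be a proper ideal generated by convergent first integrals of $S$. If $\mathfrak f\not\subset\sqrt I$, there is an analytic logarithmic field $X$ with normal form exactly $h$ such that $I^X$ is not analytic.

Thus, for such $\lambda,h,I$ and under $(\omega_0)$, *all analytic logarithmic fields with normal form $h$ are normalizable on $I$ if and only if $\mathfrak f\subset\sqrt I$.*

**Corollary C (spectra).** Let $\lambda\ne0$ satisfy $(\omega_0)$. If $\lambda$ has no small divisors, or if the monoid $\{m\in\mathbb N^n:\langle m,\lambda\rangle=0\}$ has rank at most $1$, then every analytic logarithmic field with spectrum $\lambda$ is normalizable on $B$. In all other cases some such field has a non-analytic Bruno ideal. In particular, the Main Theorem of [MP] is true for $n\le3$ and false for every $n\ge4$.

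We now drop the logarithmic hypothesis. Let $X$ be any analytic field with $X(0)=0$. Write its linear part as $\Lambda+M_0$, where $\Lambda=\operatorname{diag}(\lambda)$ and $M_0$ is nilpotent and commutes with $\Lambda$. Fix $1\le q\le n$, put $\lambda'=(\lambda_1,\dots,\lambda_q)$ and $\Lambda'=\operatorname{diag}(\lambda')$, and assume
$$\inf\{|\langle m,\lambda'\rangle-\lambda_j|:\ m\in\mathbb N^q,\ j>q\}>0.\tag{2}$$
This is vacuous for $q=n$. It also holds when $\lambda'$ lists all the eigenvalues on the imaginary axis.

Take the formal Poincaré–Dulac normalization of the form identity plus nonresonant terms. By (2), the normal form is tangent to $\mathbb C^q\times\{0\}$. Restricting to this subspace gives a formal embedding $\varphi(y)$, $y\in\mathbb C^q$, and a resonant formal field $\psi$ with
$$X\circ\varphi=\varphi_y\cdot(\Lambda'y+\psi(y)).\tag{3}$$
With one extra variable $a$, define ideals of $\mathbb C[[y,a]]$ by
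$$\mathfrak a=(\psi-a\Lambda'y),\qquad \mathfrak b_k=\mathfrak a+\mathfrak f(\psi_y-a\Lambda')^k .$$

**Theorem D (arbitrary fields).**

1. If $\lambda'$ satisfies $(\omega)$, then every $\mathfrak b_k$ is analytic and $\varphi$ converges modulo $\mathfrak b_k$. If also $\lambda'\neq0$, the same holds for $\mathfrak b_k\cap\mathbb C[[y]]$.
2. If $\lambda'$ has no small divisors, then $\mathfrak a$ is analytic and $\varphi$ converges modulo $\mathfrak a$.

In case 1, let $\varphi_1$ be a convergent representative of $\varphi$ modulo $\mathfrak b_1$. By (3), each small zero $(y,a)$ of $\mathfrak b_1$ gives a true solution $t\mapsto\varphi_1(e^{(1+a)t\Lambda'}y,a)$ of $X$. Theorem D proves Bruno's assertions in the form recalled above. It goes further by treating the ideals themselves, all the thickenings $\mathfrak b_k$, and arbitrary complex spectra.

The convergence proof uses counterterms in the manner of Moser [Mo]; compare also [EV]. Restricting the arithmetic condition to part of the spectrum is in the spirit of [B3] and [Pö]. Deducing divergence from a linearized equation is in the spirit of [Il].

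We use two standard facts throughout.

- *Krull.* Every formal ideal satisfies $I=\bigcap_k(I+\mathfrak m^k)$. Hence $I$ is closed under coefficientwise limits. If $S(I)\subset I$, then $I$ contains the $S$-eigencomponents of its elements.
- *Dickson.* Every sequence in $\mathbb N^n$ has a subsequence in which each coordinate is constant or strictly increasing. The intersection of $\mathbb N^n$ with a subgroup of $\mathbb Z^n$ is generated, as a monoid, by its finitely many minimal nonzero elements.

## 2. A quadratic counterexample

On $\mathbb C^4$ with coordinates $(x,y,z,w)$, let
$$X=x\partial_x-\sqrt2\,y\partial_y+z\,(x-\sqrt2\,y+z-w)\,\partial_z .$$
This field is logarithmic, and its spectrum $(1,-\sqrt2,0,0)$ satisfies $(\omega)$. For $Z=ze^{-x-y}$ we have $X(Z)=Z(e^{x+y}Z-w)$. The formal series
$$H=\sum_{(i,j)\ne(0,0)}\frac{x^iy^j}{i!\,j!\,(i-\sqrt2j-w)}\in\mathbb C[[x,y,w]]$$
satisfies $X(H)=wH+e^{x+y}-1$. Put $\zeta=Z/(1+ZH)$. Since $1/\zeta=1/Z+H$, we get $X(1/\zeta)=-1+w/\zeta$, that is, $X(\zeta)=\zeta(\zeta-w)$.

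So $X$ is in normal form in the formal coordinates $(x,y,\zeta,w)$, and
$$B(X)=(\zeta-w)=\Big(Z-\frac{w}{1-wH}\Big).$$
If this ideal were analytic, one of its convergent generators would have nonzero $Z$-derivative at $0$. By the implicit function theorem, $w/(1-wH)$ would converge, and hence so would $H$. But the coefficient of $x^iy^j$ in $H$ has radius of convergence $|i-\sqrt2j|$ in $w$, and these radii have infimum $0$. **Hence $B(X)$ is not analytic.**

The argument of [MP] has a gap at the bound $P_k(2)$ in its §4.3. The field $W$ there is defined only modulo the next truncation of the Bruno ideal, so its terms need not be terms of the perturbation $R$.

## 3. A convergence criterion

In §§3–5, let $y\in\mathbb C^d$, $\lambda\in\mathbb C^d$, $S=\sum\lambda_iy_i\partial_{y_i}$, $\mu\in\mathbb C^p$ and $1\le q\le p$. For a matrix $Z$ with $p$ rows, $Z'$ denotes its first $q$ rows and $Z''$ the others. Write $\mathrm{Id}_p=[E\,|\,E_*]$, where $E$ has $q$ columns.

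A monomial $y^m$ has *weight* $\langle m,\lambda\rangle-\mu_j$ in row $j$ of a vector. It has weight $\langle m,\lambda\rangle-\mu_j+\mu_i$ in position $(j,i)$ of a matrix. Weights add under matrix products. Hence the operator $D$ that multiplies each term by its weight satisfies the Leibniz rule. Let $\Pi$ be the projection onto weight $0$. Objects of weight $0$ are called *resonant*.

The weights in row $j$ of vectors and of $p\times q$ matrices are
$$\langle m,\lambda\rangle-\mu_j+\nu,\qquad \nu\in\{0,\mu_1,\dots,\mu_q\}.\tag{4}$$
We always assume that for $j>q$ they have modulus at least some $\gamma>0$. We say that **(Br)** holds if those with $j\le q$ satisfy the Bruno condition.

Let $F(y,u)$ be a convergent $p$-vector, with $u\in\mathbb C^p$ and $F(0,0)=0$. Assume that $M_0=F_u(0,0)$ is nilpotent and resonant. Then $M_0E=EM_1$ for a nilpotent $q\times q$ matrix $M_1$.

Consider quadruples $(u,P,c,M)$ of series in $y$, consisting of a $p$-vector, a $p\times q$ matrix, a $q$-vector and a $q\times q$ matrix. A quadruple is *normalized* if $\Pi u=0$, $\Pi P=E$, both $c$ and $M$ are resonant, and its value at $y=0$ is $(0,E,0,M_1)$.

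**Proposition 2.** Let $(\hat u,\hat P,\hat c,\hat M)$ be a normalized formal quadruple, and put $\mathfrak a=(\hat c)$. Suppose
$$D\hat u=F(y,\hat u)-\hat P\hat c,\qquad D\hat P\equiv F_u(y,\hat u)\hat P-\hat P\hat M\pmod{\mathfrak a}.\tag{5}$$

1. Under (Br), each ideal $\mathfrak a+\mathfrak f(\hat M)^k$ is analytic and $\hat u$ converges modulo it.
2. If $\lambda$ has no small divisors, the same holds for $\mathfrak a$.

The analytic input is the following.

**Proposition 3.** Assume (Br) and let $r\ge1$. There is a convergent normalized quadruple such that, modulo $J=(M^r)$,
$$Du\equiv F(y,u)-Ec,\qquad DP\equiv F_u(y,u)P-PM.\tag{6}$$

## 4. Proof of Proposition 3

We first treat $M$ as a parameter, so that $J$ stays fixed during a Newton iteration. This requires a second counterterm $C$, which we remove at the end by choosing $M$.

The letter $K$ denotes constants depending only on $\lambda,\mu,q,r$.

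### 4.1 Norms

Let $\ell$ be the word length on the additive group generated by the numbers $\pm\lambda_i,\pm\mu_j$.

**Lemma 4.** There is a nondecreasing function $\Omega(N)\ge N$ with $\sum_j2^{-j}\log\Omega(2^j)<\infty$ and the following property. Every nonzero weight $\alpha$ in (4) with $j\le q$ and $\ell(\alpha)\le N$ satisfies $|\alpha|\ge1/\Omega(N)$.

*Proof.* Let $\xi\in\mathbb C^s$ list the generators. By Dickson, the monoid
$$\{(m,k)\in\mathbb N^d\times\mathbb N^s:\langle m,\lambda\rangle=\langle k,\xi\rangle\}$$
is finitely generated. Given $\beta=\langle m,\lambda\rangle$, choose $(m,k)$ in it with $|k|=\ell(\beta)$. Write $(m,k)$ as a sum of generators, and delete those whose second component is zero. At most $|k|$ summands remain, so $\beta=\langle\tilde m,\lambda\rangle$ with $|\tilde m|\le K\ell(\beta)$. We can therefore take $\Omega(N)=\max\{N,1/\omega(K(N+2))\}$. $\square$

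In particular $\log\Omega(N)=o(N)$, so
$$\sup_N\Omega(N)^{2r}e^{-N/4}<\infty.\tag{7}$$

For $0\le\sigma\le1$, let $\|Z\|_\sigma$ be the sum, over all terms of all entries of $Z$, of
$$|\text{coefficient}|\cdot e^{\sigma\ell(\text{weight})}.$$
These norms are submultiplicative and nondecreasing in $\sigma$. A finite norm implies convergence on the unit polydisc. For resonant objects the norm is independent of $\sigma$, and we omit the index.

Below we fix first a small $\eta>0$ and then a small $\varepsilon_0>0$, both independently of $F$. We may assume:

- $\|M_1\|\le\eta/2$;
- the maps $u\mapsto F(y,u)$ and $u\mapsto F_u(y,u)$, and their first two differentials, are bounded by $\eta$ on $\{\|u\|_\sigma\le1\}$, for all $\sigma\in[0,1]$;
- $\|F(y,0)\|_1+\|(F_u(y,0)-M_0)E\|_1\le\varepsilon_0$.

Indeed, a constant linear change of $u$ commuting with $\operatorname{diag}(\mu)$ makes the nilpotent matrix $M_0$ as small as we wish. Next replace $F$ by $t^{-1}F(t^2y,tu)$. As $t\to0$, this tends to $M_0u$ in the majorant norm on any fixed polydisc. Both changes preserve the statement of Proposition 3.

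### 4.2 Approximate solutions

Let $M=M_1+H$, where $H$ is resonant, $H(0)=0$ and $\|H\|<\eta/2$. In the rest of §4, congruences are modulo the formal ideal $J=(M^r)$. For a resonant $q\times q$ matrix $C$, put
$$\mathcal E_1=Du-F(y,u)+E(c+Cu'),\qquad \mathcal E_2=DP-F_u(y,u)P+ECP'+PM .$$

Let $\sigma\in[\frac12,1]$. A *$(\sigma,\varepsilon)$-approximation* is a tuple $(u,P,c,C,e_1,e_2)$ of finite $\sigma$-norm such that:

- $(u,P,c,M)$ is normalized, $C$ is resonant, and $C,e_1,e_2$ vanish at $0$;
- $\|u\|_\sigma$, $\|P-E\|_\sigma$ and $\|C\|$ are at most $\eta$;
- $\mathcal E_i\equiv e_i$ and $\|e_1\|_\sigma+\|e_2\|_\sigma\le\varepsilon$.

The choice $(u,P,c,C)=(0,E,0,-H)$, with $e_i=\mathcal E_i$, is a $(1,\varepsilon_0)$-approximation.

Given an approximation, put
$$A=F_u(y,u)-ECE^{\mathsf T},\qquad Q=[P\,|\,E_*],\qquad T=[EM\,|\,Q^{-1}AE_*]=\begin{pmatrix}M&T_{12}\\0&T_{22}\end{pmatrix}.$$
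Then $\|T\|_\sigma\le K\eta$ and $DQ-AQ=-QT+[\mathcal E_2\,|\,0]$.

We treat vectors and $p\times q$ matrices together. Set $M_*=0$ for vectors and $M_*=M$ for matrices. Define $\mathcal L$ by
$$\mathcal L(QZ)=Q(DZ-TZ+ZM_*).$$
The Leibniz rule gives
$$DV-AV+VM_*=\mathcal LV+\mathcal E_2\,(Q^{-1}V)'.\tag{8}$$

### 4.3 The linear equation

**Lemma 5.** Let $\eta$ be small and $N\ge1$. There are linear operators $\mathcal G,\mathcal B,\mathcal T$, preserving vanishing at $0$, such that $\Pi\mathcal GW=0$, $\mathcal BW$ is resonant, and
$$\mathcal L\mathcal GW+P\,\mathcal BW\equiv W-\mathcal TW.\tag{9}$$
For $\frac14\le\tau\le\sigma$ and $0\le\delta\le\tau$, they satisfy
$$\|\mathcal GW\|_\tau\le K\Omega(N)^{2r}\|W\|_\tau,\qquad \|\mathcal TW\|_{\tau-\delta}\le Ke^{-N\delta}\|W\|_\tau,\tag{10}$$
$$\|\mathcal GW\|_{\tau-1/4}+\|\mathcal BW\|\le K\|W\|_\tau.\tag{11}$$

*Proof.* Put $U=Q^{-1}W$. On the lower rows, $D^{-1}$ has norm at most $1/\gamma$. For small $\eta$, a Neumann series therefore solves
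$$DZ''-T_{22}Z''+Z''M_*=U'',\qquad \|Z''\|_\tau\le K\|W\|_\tau .$$
Split $Y=U'+T_{12}Z''$ as $\Pi Y+Y_{\rm lo}+Y_{\rm hi}$, according as the weight has length $0$, length between $1$ and $N$, or length greater than $N$.

The operator $\operatorname{ad}Y=MY-YM_*$ preserves weights. The entries of $\operatorname{ad}^{2r}Y$ always lie in $J$, since it is a combination of products $M^iYM_*^j$ with $i+j=2r$. Hence
$$Z'=\sum_{i=0}^{2r-1}D^{-i-1}\operatorname{ad}^iY_{\rm lo}$$
satisfies $(D-\operatorname{ad})Z'\equiv Y_{\rm lo}$. Let $Z$ have the blocks $Z'$ and $Z''$. Then
$$\mathcal L(QZ)\equiv W-P(\Pi Y+Y_{\rm hi}).$$

The lower rows have no resonant terms, so $\Pi(QZ)=Ez$ for a resonant $z$. We have $\Pi(Pz)=Ez$ and $\mathcal L(Pz)=-P\operatorname{ad}z$. Thus (9) and $\Pi\mathcal GW=0$ hold with
$$\mathcal GW=QZ-Pz,\qquad \mathcal BW=\Pi Y-\operatorname{ad}z,\qquad \mathcal TW=PY_{\rm hi}.$$
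Lemma 4 gives $\|Z'\|_\tau\le K\Omega(N)^{2r}\|Y\|_\tau$. Together with (7), it also gives $\|Z'\|_{\tau-1/4}\le K\|Y\|_\tau$. Finally $\|z\|\le\|QZ\|_0$ and $\|Y_{\rm hi}\|_{\tau-\delta}\le e^{-N\delta}\|Y\|_\tau$. The estimates follow. $\square$

### 4.4 The Newton step

For resonant unknowns $\Delta c,\Delta C$ vanishing at $0$, define successively
$$W_1=-e_1+(P-E)\Delta c-E\,\Delta C\,u',\qquad \Delta u=\mathcal GW_1,$$
$$W_2=-e_2+F_{uu}(y,u)[\Delta u]P+P\,\Delta C-E\,\Delta C\,P',\qquad\Delta P=\mathcal GW_2 .$$
We require
$$(\Delta c,\Delta C)=(\mathcal BW_1,\mathcal BW_2).\tag{12}$$

The right side of (12) is affine in the unknowns. Apply (11) with $\tau=\frac12$ to $W_1$, and then with $\tau=\frac14$ to $W_2$. This shows that the linear part has norm at most $K\eta$ and the constant part has norm at most $K\varepsilon$, *uniformly in $N$*. Now fix $\eta\le\frac14$ so small that Lemma 5 applies and $K\eta\le\frac12$. Then (12) has a unique solution, of norm at most $K\varepsilon$.

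By (10), $\|\Delta u\|_\sigma$ and $\|W_i\|_\sigma$ are at most $K\Omega(N)^{2r}\varepsilon$. Hence the whole increment $\Delta=(\Delta u,\Delta P,\Delta c,\Delta C)$ satisfies
$$\|\Delta\|_\sigma\le K_1\Omega(N)^{4r}\varepsilon .\tag{13}$$

The parts of the variations of $\mathcal E_1$ and $\mathcal E_2$ that are linear in $\Delta$ are, respectively,
$$(D-A)\Delta u+E\Delta c+E\,\Delta C\,u',$$
$$(D-A)\Delta P+\Delta P\,M-F_{uu}[\Delta u]P+E\,\Delta C\,P' .$$
Let $\rho_1,\rho_2$ be the Taylor remainders. They do not involve $D$, and their $\sigma$-norms are at most $K\|\Delta\|_\sigma^2$ when $\|\Delta\|_\sigma\le\frac12$. By (8), (9) and (12), the new errors are congruent to
$$e_1^+=-\mathcal TW_1+e_2(Q^{-1}\Delta u)'+\rho_1,\qquad e_2^+=-\mathcal TW_2+e_2(Q^{-1}\Delta P)'+\rho_2 .$$
After enlarging $K_1$, we obtain
$$\|e_1^+\|_{\sigma-\delta}+\|e_2^+\|_{\sigma-\delta}\le K_1\Omega(N)^{8r}\big(\varepsilon^2+e^{-N\delta}\varepsilon\big).\tag{14}$$
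The normalization and the vanishing conditions at $0$ are preserved.

### 4.5 Iteration

Put $\varepsilon_k=\varepsilon_0^{(3/2)^k}$. Let $j_k$ be the largest $j$ with $2K_1\Omega(2^j)^{8r}\le\varepsilon_k^{-1/2}$. At step $k$ use
$$N_k=2^{j_k},\qquad \delta_k=2^{-j_k}\log(1/\varepsilon_k).$$
With these choices, (13) is at most $\varepsilon_k^{1/2}$ and (14) is at most $\varepsilon_{k+1}$.

If $j_k=j$, maximality gives $\log(1/\varepsilon_k)<2\log(2K_1)+16r\log\Omega(2^{j+1})$. The numbers $\log(1/\varepsilon_k)$ form a geometric progression of ratio $3/2$. Grouping the steps by the value of $j_k$, we get
$$\sum_k\delta_k\le3\sum_{j\ge j_0}2^{-j}\big(2\log(2K_1)+16r\log\Omega(2^{j+1})\big).$$
As $\varepsilon_0\to0$ we have $j_0\to\infty$, so this tends to $0$ by Lemma 4. Fix $\varepsilon_0$ such that $\sum\delta_k\le\frac12$ and $\sum\varepsilon_k^{1/2}\le\eta/16$.

By induction, we obtain a $(1-\sum_{i<k}\delta_i,\ \varepsilon_k)$-approximation for every $k$. The tuples $(u,P,c,C)$ converge in $\|\cdot\|_{1/2}$. Since $J$ is closed under coefficientwise limits, the limit satisfies $\mathcal E_1\equiv0$ and $\mathcal E_2\equiv0$.

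### 4.6 Removing $C$

The numbers $N_k,\delta_k$ do not depend on $H$. Each step is built from bounded multilinear maps, substitution into $F$, and uniformly convergent Neumann series. Thus the limit depends holomorphically on $H$ in the Banach ball $\|H\|<\eta/2$.

The limiting counterterm is $C=-H+\Xi(H)$, where $\Xi(H)$ is resonant, vanishes at $y=0$, and has norm at most $\eta/16$. By Cauchy's estimate, $\Xi$ is a $\frac14$-contraction of the closed ball of radius $\eta/4$ into itself. At its fixed point $C=0$, which gives (6). $\square$

## 5. Proof of Proposition 2

**Part 1.** Take $r=2qk$ and $I=\mathfrak a+(\hat M^r)$. Let $(u,P,c,M)$ be given by Proposition 3, and put $\mathfrak c=(c)+(M^r)$. The ideal $\mathfrak c$ is analytic. Entries of resonant objects are eigenfunctions of $S$, so $I$ and $\mathfrak c$ are $S$-invariant. We may therefore take weight components in all the congruences below. We shall prove that $I=\mathfrak c$.

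Both $M^q$ and $\hat M^q$ vanish at $0$, and $r\ge2q$. The identity $M^r-\hat M^r=\sum_iM^i(M-\hat M)\hat M^{r-1-i}$ therefore gives
$$(M^r-\hat M^r)\subset\mathfrak m\cdot(M-\hat M).\tag{15}$$

*The two quadruples agree modulo $I+\mathfrak m^s$ for every $s$.* This holds for $s=1$. Assume it for $s$, and work modulo $I+\mathfrak m^{s+1}$. By (15) we have $M^r\equiv0$, so (6) applies. For $v=u-\hat u$, subtracting (5) from (6) gives
$$(D-M_0)v\equiv-Ec .$$
The weight-zero part gives $c\equiv0\equiv\hat c$. In weight $\alpha\ne0$ the matrix $\alpha-M_0$ is invertible, so $v\equiv0$. For $V=P-\hat P$, the second equations then give
$$DV-M_0V+VM_1\equiv-E(M-\hat M).$$
The operator $V\mapsto M_0V-VM_1$ is nilpotent. So the same argument gives $M\equiv\hat M$ and $V\equiv0$, completing the induction.

By Krull, the quadruples agree modulo $I$. In particular $\mathfrak c\subset I$.

Now work modulo $\mathfrak c+\mathfrak mI$. By (15), $\hat M^r\equiv0$. The entries of $F(y,u)-F(y,\hat u)-M_0v$ and of $(\hat P-E)\hat c$ lie in $\mathfrak mI$. Hence $(D-M_0)v\equiv E\hat c$, and the weight-zero part gives $\hat c\equiv0$. Thus $I\subset\mathfrak c+\mathfrak mI$, and Nakayama's lemma gives $I=\mathfrak c$.

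By Cayley–Hamilton, $(\hat M^r)\subset\mathfrak f(\hat M)^k$. Therefore
$$\mathfrak a+\mathfrak f(\hat M)^k=I+\mathfrak f(\hat M)^k=\mathfrak c+\mathfrak f(M)^k .$$
This ideal is analytic, and $\hat u\equiv u$ modulo it.

**Part 2.** The set $\{\langle m,\lambda\rangle\}$ has no finite accumulation point. Otherwise Dickson would give an increasing sequence $m_k$ for which $\langle m_{k+1}-m_k,\lambda\rangle$ is nonzero and tends to $0$. Hence $D^{-1}(1-\Pi)$ is bounded for $\|\cdot\|_0$.

After the rescaling of §4.1, the contraction principle solves $u=D^{-1}(1-\Pi)F(y,u)$ with $u(0)=0$. This is the Lyapunov–Schmidt reduction. With $Ec=\Pi F(y,u)$, the first equation of (6) holds exactly. Repeat the comparison above with $I=\mathfrak a$ and $\mathfrak c=(c)$, using only the first equations. It gives $u\equiv\hat u$ modulo $\mathfrak a$, and $\mathfrak a=(c)$. $\square$

## 6. Proofs of Theorems A and D

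**Lemma 6.** Let $I\subset\mathbb C[[y,a]]$ be a proper analytic ideal, where $a$ is a single variable. Suppose that $I$ contains a series whose restriction to $y=0$ is nonzero. Then $I\cap\mathbb C[[y]]$ is analytic. Any $f\in\mathbb C[[y]]$ that converges modulo $I$ also converges modulo $I\cap\mathbb C[[y]]$.

*Proof.* Put $R=\mathbb C\{y,a\}/(I\cap\mathbb C\{y,a\})$. Some convergent generator of $I$ is nonzero on $y=0$. By Weierstrass division, $R$ is a finite $\mathbb C\{y\}$-module and $R\otimes\mathbb C[[y]]=\mathbb C[[y,a]]/I$. Consider the exact sequence
$$0\to I_1\to\mathbb C\{y\}\to R\to R_1\to0 ,$$
and tensor it with the faithfully flat module $\mathbb C[[y]]$. This gives $I\cap\mathbb C[[y]]=I_1\mathbb C[[y]]$. A convergent representative of $f$ has zero image in $R_1\otimes\mathbb C[[y]]$, hence in $R_1$. So its class in $R$ comes from $\mathbb C\{y\}$. $\square$

In both proofs below we apply Proposition 2 in the variables $(y,a)$, giving $a$ the eigenvalue $0$.

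**Proof of Theorem A.** Take $p=q=n$ and $\mu=0$. Then $D=S$, and (Br) is $(\omega_0)$. Put
$$F=\frac{\lambda+g(ye^u)}{1+a}-\lambda,\qquad \hat P=\mathrm{Id}+\hat u_\theta,\qquad \hat c=\frac{h-a\lambda}{1+a},\qquad \hat M=\hat c_\theta=\frac{h_\theta}{1+a}.$$
Here $M_0=0$, and the quadruple is normalized. Dividing (1) by $1+a$ gives $F(y,a,\hat u)=S\hat u+\hat P\hat c$.

Apply the operators $y_j\partial_{y_j}$ to this identity, and note that $y_j\partial_{y_j}F=\partial_{u_j}F$. We get $F_u\hat P\equiv S\hat P+\hat P\hat M$ modulo $(\hat c)$. So (5) holds.

Finally, $(\hat c)$ is generated by $B$ and $a-h_1/\lambda_1$, and $\mathfrak f(\hat M)$ is generated by $\mathfrak f$. The ideals of Proposition 2 therefore meet $\mathbb C[[y]]$ in $B+\mathfrak f^k$ and $B$ respectively. Lemma 6 completes the proof. $\square$

**Proof of Theorem D.** Take $p=n$ and $\mu=\lambda$, and give $y$ the eigenvalues $\lambda'$. Condition (2) is the standing assumption on the lower rows. Condition $(\omega)$ for $\lambda'$ implies (Br), because $\langle m,\lambda'\rangle+\lambda_i=\langle m+e_i,\lambda'\rangle$ for $i\le q$. Put
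$$F=\frac{X(Ey+u)}{1+a}-\Lambda(Ey+u),$$
$$\hat u=\varphi-Ey,\qquad\hat P=\varphi_y,\qquad\hat c=\frac{\psi-a\Lambda'y}{1+a},\qquad\hat M=\hat c_y .$$
Passing from a vector to its Jacobian matrix preserves weights, so this quadruple is normalized.

Equation (3) reads $(1+a)^{-1}X\circ\varphi=\hat P(\Lambda'y+\hat c)$, which is the first equation of (5). Differentiating in $y$ gives
$$(F_u+\Lambda)\hat P\equiv S\hat P+\hat P\Lambda'+\hat P\hat M\pmod{(\hat c)},$$
which is the second. So Proposition 2 gives the assertions about $\mathfrak b_k$ and $\mathfrak a$.

At $y=0$, the characteristic polynomial of $\psi_y-a\Lambda'$ is $\prod_{i\le q}(t+a\lambda_i)$. If $\lambda'\neq0$, it differs from $t^q$, so Lemma 6 applies to $\mathfrak b_k$. $\square$

## 7. Proof of Theorem B

In this section the weight of $m$, or of $y^m$, is $\langle m,\lambda\rangle$.

We use the Grauert–Hironaka division theorem [JP, Ch. 7] in the following form. Order $\mathbb N^n$ by degree and then lexicographically. For a formal ideal $I$, let $\mathcal N(I)$ be the set of least exponents of its nonzero elements. Then every series $f$ is congruent modulo $I$ to a unique series $\operatorname{rem}_If$ supported outside $\mathcal N(I)$. The linear map $\operatorname{rem}_I$ does not lower the order. If $I$ is analytic and $f$ converges, then $\operatorname{rem}_If$ converges.

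**Step 1: a curve on which there are small divisors.** Since $\mathfrak f\not\subset\sqrt I$, the analytic Nullstellensatz and curve selection give an analytic curve $\gamma(s)$ in the zero set of $I$, with $\gamma(0)=0$, such that $M(s)=h_\theta(\gamma(s))$ is not identically nilpotent. These properties depend only on the restrictions to $\gamma$ of the resonant monomials.

Let $\Sigma$ be the union of the supports of the resonant $m$ with $\gamma^m\not\equiv0$. Some resonant $m^*$ has support exactly $\Sigma$. Choose distinct weights tending to $0$. Represent the $k$-th one by an exponent $n_k\in\mathbb N^n$ that minimizes $\sum_{i\notin\Sigma}n_{k,i}$. Pass to a subsequence in which each coordinate is constant or strictly increasing. Let $\Sigma'$ be the union of $\Sigma$ and the set of increasing coordinates.

A resonant $m$ supported in $\Sigma'$ is supported in $\Sigma$. Otherwise $n_k-m+tm^*$, which lies in $\mathbb N^n$ for large $k$ and $t$, would contradict minimality. So we may redefine $\gamma_i=s$ for $i\in\Sigma'\setminus\Sigma$, and $\gamma_i=0$ for $i\notin\Sigma'$, without changing any resonant monomial on $\gamma$.

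Put $m_k=n_{k+1}-n_k\in\mathbb N^n$. Its weight $\alpha_k$ is nonzero and tends to $0$. It is supported in $\Sigma'$, so no $\gamma^{m_k}$ has a zero in a fixed punctured disc.

The $\alpha_k$ take infinitely many values in the free abelian group $\sum\mathbb Z\lambda_i$, so some coordinate on this group is unbounded on them. Passing to a subsequence, we obtain a homomorphism $\chi$ from this group to $\mathbb Z$ such that $d_k=\chi(\alpha_k)$ satisfies $0<d_1<d_2<\cdots$. Call $\chi(\langle m,\lambda\rangle)$ the *height* of $y^m$.

**Step 2: the linearized problem.** Let $b=h-(h_1/\lambda_1)\lambda$. Its entries generate $B$. On $\gamma$ we have $h=a(s)\lambda$ with $a(0)=0$.

After replacing $s$ by a power of $s$, the matrix $M(s)$ has a holomorphic eigenvalue $\kappa(s)\not\equiv0$, with $\kappa(0)=0$, and a holomorphic left eigenvector $\pi(s)\not\equiv0$. Since $h_\theta\lambda=Sh=0$, we have $\pi\lambda=0$. Hence $\pi\,b_\theta(\gamma)=\kappa\pi$. Fix $v\in\mathbb C^n$ with $\pi v\not\equiv0$.

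Put $Lw=Sw+w_\theta h-h_\theta w$. The operator $L$ preserves weights and $L-S$ raises the order. So $L$ is invertible on formal vectors without resonant terms. Let $w_k=L^{-1}(y^{m_k}v)$, which has weight $\alpha_k$. Restricting to $\gamma$ gives
$$\big((1+a)\alpha_k-M\big)\,w_k(\gamma)=\gamma^{m_k}v,$$
and therefore
$$\pi\cdot(b_\theta w_k)(\gamma)=\frac{\kappa\,\gamma^{m_k}\,\pi v}{(1+a)\alpha_k-\kappa}.\tag{16}$$
The map $\kappa/(1+a)$ is open. So for large $k$ the denominator has a zero $s_k\neq0$, with $s_k\to0$. The numerator does not vanish there. Thus the radius of convergence of (16) tends to $0$.

For a formal vector $f$, let $\operatorname{rad}f$ be the supremum of the $t$ such that $f$ converges absolutely on the polydisc of radius $t$. Put $r_k=\operatorname{rem}_I(b_\theta w_k)$. Since $I$ vanishes on $\gamma$, the series (16) equals $\pi\cdot r_k(\gamma)$. Therefore
$$\operatorname{rad}r_k\to0.\tag{17}$$

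**Step 3: a perturbation with the same normal form.** For $t_k\in\{0,1\}$, let $X$ be the analytic logarithmic field with
$$g(x)=h(x)+v\sum_kt_kx^{m_k}.$$
With the prescribed $h$, equation (1) becomes
$$L\hat u=\big[h(ye^{\hat u})-h-h_\theta\hat u\big]+v\sum_kt_ky^{m_k}e^{\langle m_k,\hat u\rangle}.$$
By induction on the degree, it has a solution all of whose terms have positive height. Such terms are nonresonant. By uniqueness, the normal form of $X$ is exactly $h$.

The bracket is at least quadratic in $\hat u$. By induction on the height, the components of $\hat u$ of height less than $d_k$ depend only on $t_1,\dots,t_{k-1}$. The component of height $d_k$ is $t_kw_k$ plus a series depending only on $t_1,\dots,t_{k-1}$.

**Step 4: divergence.** The map $\Phi=ye^{\hat u}$ is tangent to the identity, so $\mathcal N(I^X)=\mathcal N(I)$. Identifying the variables $x$ and $y$, put
$$R=\operatorname{rem}_{I^X}b,\qquad \Theta f=\operatorname{rem}_I(f\circ\Phi-f).$$
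The entries of $b$ and of $(b-R)\circ\Phi$ lie in $I$, and $\operatorname{rem}_IR=R$. Hence $R+\Theta R=\Theta b$. Since $\Theta$ raises the order,
$$R=\Theta b-\Theta^2b+\Theta^3b-\cdots .$$

The map $\operatorname{rem}_I$ commutes with the decomposition by heights, because $I$ is $S$-invariant and remainders are unique. Also $b$ has height $0$. A term of height $d_k$ in $R$ that is nonlinear in $\hat u$ involves only components of $\hat u$ of smaller height. The part of $R$ that is linear in $\hat u$ is $\operatorname{rem}_I(b_\theta\hat u)$. By Step 3, the component of $R$ of height $d_k$ is therefore
$$t_kr_k+p_k,$$
where $p_k$ depends only on $t_1,\dots,t_{k-1}$.

At least one of $p_k$ and $p_k+r_k$ has radius at most $\operatorname{rad}r_k$. Choose $t_k$ accordingly, by induction on $k$. By (17), $R$ has subseries of arbitrarily small radius, so $R$ diverges. Since $b$ converges, the division theorem shows that $I^X$ is not analytic. $\square$

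## 8. Proof of Corollary C

Let $\mathcal M=\{m\in\mathbb N^n:\langle m,\lambda\rangle=0\}$, and write $h=\sum_{m\in\mathcal M}h_my^m$. Then $h_\theta=\sum y^mh_mm^{\mathsf T}$. If $\langle m,h\rangle=0$ for all $m\in\mathcal M$, then $h_\theta^2=0$ and so $\mathfrak f=0$. This applies in particular when $B=0$.

The case without small divisors is Theorem A(2). Suppose that $\mathcal M$ has rank at most $1$. Either $B=0$, and then $\mathfrak f=0$; or $h$ is a series in one monomial $z$ and $B=(z^j)$ for some $j\ge1$, and then $\mathfrak f\subset(z)\subset\sqrt B$. In both cases Theorem A(1) applies.

Now suppose that $\lambda$ has small divisors and $\mathcal M$ has rank at least $2$. Choose distinct minimal nonzero elements $\alpha,\beta\in\mathcal M$, and $\tau\in\mathbb C^n$ with $\langle\alpha-\beta,\tau\rangle\ne0$. Then $\tau\notin\mathbb C\lambda$. For $h=(y^\alpha-y^\beta)\tau$ we have
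$$B=(y^\alpha-y^\beta),\qquad \operatorname{tr}h_\theta=\langle\alpha,\tau\rangle y^\alpha-\langle\beta,\tau\rangle y^\beta .$$
The vector $\alpha-\beta$ has entries of both signs, so it is orthogonal to a vector $(l_i)$ of positive integers. On the curve $y_i=s^{l_i}$, the ideal $B$ vanishes and the trace does not. Hence $\mathfrak f\not\subset\sqrt B$, and Theorem B with $I=B$ gives a field with non-analytic Bruno ideal.

If $n\le3$ and $\mathcal M$ has rank at least $2$, then $\lambda$ is a multiple of an integer vector, so it has no small divisors. For $n\ge4$, the spectrum $(1,-\sqrt2,0,\dots,0)$ satisfies $(\omega)$, has small divisors, and gives rank at least $2$. $\square$

Zero eigenvalues play no role in the failure: the elliptic spectrum $(i,-i,i\sqrt2,-i\sqrt2)$ also has small divisors and rank $2$.
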